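\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\sBPS}{\mathcal{BPS}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\BC}{\mathrm{B}\CC^*}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Fl}{\mathrm{Fl}}
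\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\ud}{\underline{d}}
\newcommand{\bx}{\boxtimes_{\oplus}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}

\title[Cohomological integrality by generators and relations]{Cohomological integrality for a quiver with potential by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the cohomological integrality theorem of Davison and Meinhardt for a quiver with potential, in its relative and absolute forms, and of the accompanying Poincar\'e--Birkhoff--Witt isomorphisms. The proof is a presentation of the relative cohomological Hall algebra. A weight argument shows that intersection complexes generate it, and torus localisation at a general point of each support shows that the only relations are those of commutativity. No smallness estimate, coproduct or form of Efimov's theorem is needed.
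\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Kontsevich and Soibelman \cite{KS} attached to a quiver with potential a cohomological Hall algebra, whose graded character is the Donaldson--Thomas partition function. The integrality conjecture says that the plethystic logarithm of this function has polynomial coefficients, up to a factor accounting for scalar automorphisms. Davison and Meinhardt \cite{DM} lifted this statement to an isomorphism of monodromic mixed Hodge modules on the coarse moduli space, and showed that the Hall product provides such an isomorphism. The purpose of this paper is to prove their theorem by a more direct route.

Fix a finite quiver $Q$, a potential $W$, a stability condition $\zeta$ and a slope $\mu\in(-\infty,\infty]$. Let $\Lambda$ be the monoid consisting of $0$ and the dimension vectors of slope $\mu$. We assume that $\zeta$ is \emph{$\mu$-generic}, meaning that the Euler form $\chi$ is symmetric on $\Lambda$. For $d\in\Lambda$ let
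\[
p\colon\Mst_d\rightarrow\Msp_d
\]
be the map from the stack of semistable representations to its coarse moduli space, and set $\Msp=\coprod_{d\in\Lambda}\Msp_d$. Let $\cS$ be a Serre subcategory of the finite-dimensional representations that defines locally closed substacks $\Mst_d^{\cS}\subset\Mst_d$, and let $\Msp_d^{\cS}$ be their images. We write $\phi$ for the monodromic vanishing cycle functor of $\Tr(W)$, and $\Ho$ for total perverse cohomology. The relative and absolute Hall algebras are
\begin{align*}
\Ho(\cA_W)&=\bigoplus_{d\in\Lambda}\LL^{\chi(d,d)/2}\otimes\Ho(p_*\phi\,\QQ_{\Mst_d}),\\
\HO(\cA_W^{\cS})&=\bigoplus_{d\in\Lambda}\HO_c\left(\Mst_d^{\cS},\LL^{\chi(d,d)/2}\otimes\phi\,\QQ_{\Mst_d}\right)^{\vee}.
\end{align*}

\subsection{Cohomological integrality}
For $d\neq0$ set $\sBPS_d=\phi\,\IC_{\Msp_d}$ if there is a stable representation of dimension $d$, and $\sBPS_d=0$ if there is none. Here $\IC_{\Msp_d}$ is the intersection complex, normalised to be perverse and of weight zero. Put
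\[
\sBPS=\bigoplus_{d\neq 0}\sBPS_d,\qquad \BPS^{\cS}=\bigoplus_{d\neq0}\HO_c(\Msp_d^{\cS},\sBPS_d)^{\vee},
\]
and $\HO(\BC)_{\vir}=\LL^{1/2}\otimes\HO(\BC)$. Direct sum of representations gives a convolution product $\bx$ on $\Msp$. The following is \cite[Thm.~A]{DM}.

\begin{thmx}[Cohomological integrality]\label{thmA}
There are isomorphisms
\begin{align*}
\Sym_{\bx}\left(\HO(\BC)_{\vir}\otimes\sBPS\right)&\cong\Ho(\cA_W),\\
\Sym\left(\HO(\BC)_{\vir}\otimes\BPS^{\cS}\right)&\cong\HO(\cA_W^{\cS}),
\end{align*}
of complexes of monodromic mixed Hodge modules on $\Msp$, and of $\Lambda$-graded complexes of monodromic mixed Hodge structures, respectively.
\end{thmx}

\subsection{Main results for cohomological Hall algebras}
We obtain Theorem \ref{thmA} from its stronger, multiplicative form. Set $\tau(d,e)=\chi(d,e)+\chi(d,d)\chi(e,e)$. The \emph{$\tau$-symmetry} is the usual Koszul symmetry multiplied by $(-1)^{\tau(d,e)}$ on factors of degrees $d$ and $e$. We denote the corresponding symmetric tensors by ${}^{\tau}\!\Sym$.

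\begin{thmx}[PBW theorem]\label{thmB}
There are canonical embeddings of $\HO(\BC)_{\vir}\otimes\sBPS$ in $\Ho(\cA_W)$ and of $\HO(\BC)_{\vir}\otimes\BPS^{\cS}$ in $\HO(\cA_W^{\cS})$, for which Hall multiplication induces isomorphisms
\begin{align*}
{}^{\tau}\!\Sym_{\bx}\left(\HO(\BC)_{\vir}\otimes\sBPS\right)&\rightarrow\Ho(\cA_W),\\
{}^{\tau}\!\Sym\left(\HO(\BC)_{\vir}\otimes\BPS^{\cS}\right)&\rightarrow\HO(\cA_W^{\cS}).
\end{align*}
The algebra $\Ho(\cA_W)$ and the perverse associated graded algebra $\Gr_{\Pf}\HO(\cA_W^{\cS})$ are free $\tau$-commutative on these generators.

If $\psi$ is a bilinear form with $\psi(d,e)+\psi(e,d)\equiv\tau(d,e)$ modulo $2$, the same statements hold for the usual symmetry and the products twisted by $(-1)^{\psi}$.
\end{thmx}

This is \cite[Thm.~C]{DM} without its assertion about the localised coproduct. We do not use or discuss that coproduct, and we do not treat the wall crossing theorems of \cite{DM}.

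\subsection{The method and earlier work}
The theorem reduces formally to the case $W=0$. There the decomposition theorem splits $\Ho(p_*\QQ)$ according to supports, and we make two observations.
\begin{enumerate}
\item The summand with full support is the proposed object of generators, since the stable locus is a $\CC^*$-gerbe. All other summands are supported on the strictly semistable locus. The stacks of extensions map properly onto that locus, so by weights these summands are in the image of the product.
\item A product of $n$ generators is determined by its stalk at a general direct sum of $n$ stable representations. On that stalk, multiplication is symmetrisation followed by multiplication by a nonzero rational function.
\end{enumerate}

In \cite{DM}, Theorem \ref{thmA} is deduced by purity from an identity in a Grothendieck group, due to Meinhardt and Reineke \cite{MR}. That identity rests on a virtual smallness theorem and on Efimov's theorem \cite{Ef}. The PBW statement then requires a localised coproduct and the Milnor--Moore theorem. Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} found an independent proof. They establish smallness of the good moduli space morphism, pass to local models, and reduce to classifying stacks through the vanishing cycles of an auxiliary quadratic function. Hennecart and Kinjo \cite{HK} combine that argument with a degree bound of Efimov type from \cite{He}. These later papers cover many more stacks than we do. For quivers, (1) and (2) replace all the steps just listed, and the perverse bound that smallness provides becomes a consequence.

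The tools we use are not new. The closest precedent for (1) is due to Franzen and Reineke \cite{FR}, who identify the indecomposables of the Chow--Hall algebra with the Chow groups of the stable locus. Our weight argument is a relative form of Deligne's \cite[\S8.2]{De}. Testing a morphism at a general point of a support is familiar from the intersection forms of de Cataldo and Migliorini \cite{dCM}. The formula in (2) is a local version of the shuffle formula of \cite{KS}. From \cite{DM} we take the relative Hall algebra, the idea of approximating $p$ by proper maps, and the passage from $W=0$ to general $W$; we prove what we need about these. What we contribute is the observation that (1) and (2) suffice.

\subsection{Structure of the paper}
Section \ref{sec:Hodge} lists the results we quote on Hodge modules and proves two general lemmas. Section \ref{sec:moduli} sets up the moduli spaces and the product. The core of the proof is Section \ref{sec:core}. Section \ref{sec:end} restores the half Tate twists, the potential and the Serre subcategory.

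\section{Hodge theory and vanishing cycles}\label{sec:Hodge}

\subsection{Mixed Hodge modules}
All functors are derived, and $\Ho^k$ is perverse cohomology. We regard $\Ho(K)=\bigoplus_k\Ho^k(K)[-k]$ as a graded object, or as a complex with zero differential. Set $\LL=\QQ(-1)[-2]$. We use the following facts from \cite{BBD,Sa}.
\begin{itemize}
\item[(H1)] The functor from mixed Hodge modules to perverse sheaves is exact and faithful.
\item[(H2)] If $\pi\colon Y\rightarrow M$ is projective and $Y$ is smooth, then $\pi_*\QQ_Y\cong\Ho(\pi_*\QQ_Y)$. Each $\Ho^k(\pi_*\QQ_Y)$ is pure of weight $k$ and semisimple, as is its underlying perverse sheaf. A finite direct image of the intersection complex of an irreducible variety is semisimple, and each simple summand has support equal to the whole image.
\item[(H3)] A complex $K$ has weights $\leq0$, meaning that each $\Ho^k(K)$ has weights $\leq k$, if and only if $\HO^k(K_x)$ has weights $\leq k$ for all $k$ and all points $x$. Proper direct images preserve this property \cite[\S\S4.5--4.6]{Sa}.
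\end{itemize}
There are no nonzero morphisms between simple objects with different supports. So a semisimple object decomposes canonically by supports, and morphisms respect this decomposition.

\begin{lemma}\label{lem:weight}
Let $E\xrightarrow{s}Y\xrightarrow{\pi}M$ be projective morphisms, with $E$ and $Y$ smooth, and let $c$ be the locally constant function $\dim E-\dim Y$. Suppose that $s(E)=\pi^{-1}(B)$ for a closed subset $B\subset M$. Then the image of the Gysin map
\[
\Ho\left(\pi_*s_*(\LL^{-c}\otimes\QQ_E)\right)\rightarrow\Ho(\pi_*\QQ_Y)
\]
contains every summand supported in $B$.
\end{lemma}
\begin{proof}
Let $P^k\subset\Ho^k(\pi_*\QQ_Y)$ be the largest summand supported in $B$. By Verdier duality and the decomposition by supports, it is enough to show that for every $k$ the pullback map is injective on $P^k$. Put $D=\pi^{-1}(B)$. The pullback factors as
\[
\Ho^k(\pi_*\QQ_Y)\xrightarrow{\alpha}\Ho^k(\pi_*\QQ_D)\xrightarrow{\beta}\Ho^k(\pi_*s_*\QQ_E).
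\]
By proper base change, $\alpha$ is induced by restricting $\pi_*\QQ_Y$ to $B$. By (H2), $P^k[-k]$ is a direct summand of $\pi_*\QQ_Y$, and restriction to $B$ leaves it unchanged. So $\alpha$ is injective on $P^k$.

Let $C$ be the cone of $\QQ_D\rightarrow s_*\QQ_E$. Its stalks are the reduced cohomology groups of the fibres of $s$, which are nonempty and projective. By (H3), $C$ and $\pi_*C$ have weights $\leq0$. Thus $\ker\beta$, which is a quotient of $\Ho^{k-1}(\pi_*C)$, has weights $\leq k-1$. It meets $\alpha(P^k)$ trivially, because $P^k$ is pure of weight $k$.
\end{proof}

\begin{lemma}\label{lem:stalk}
Let $K\cong\Ho(K)$ be a bounded below constructible complex with semisimple perverse cohomology. Let $P$ be a semisimple perverse sheaf whose simple summands all have the same support $Z$, and let $f\colon P[-k]\rightarrow K$ be a morphism. For general $x\in Z$, the stalk of $\ker\Ho^k(f)$ at $x$ is the kernel of the map induced by $f$ on stalk cohomology at $x$.
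\end{lemma}
\begin{proof}
The components $f^j\colon P[-k]\rightarrow\Ho^j(K)[-j]$ vanish for $j>k$, and $f^k$ is $\Ho^k(f)$. At a general $x\in Z$ the stalk of $P[-k]$ lies in degree $k-\dim Z$. By the support condition for perverse sheaves, the stalk of $\Ho^j(K)[-j]$ lies in degrees $\leq j-\dim Z$. So only $f^k$ contributes to the map on stalk cohomology. By semisimplicity, $f^k$ is a split surjection followed by a split injection, so its kernel commutes with taking stalks.
\end{proof}

\subsection{Monodromic vanishing cycles}
This subsection is used only in Section \ref{sec:end}. Monodromic mixed Hodge modules \cite[\S7]{KS} form an abelian category containing mixed Hodge modules. They have an exact symmetric external product, and an exact faithful functor to perverse sheaves compatible with it. On a point there is a square root $\LL^{1/2}$ of $\LL$ in cohomological degree one, and the symmetry acts on $\LL^{1/2}\otimes\LL^{1/2}$ by $-1$. External products commute with direct images and with $!$-restrictions, compatibly with permutations of the factors \cite{MSS}.

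For a regular function $f$, let $\phi_f$ be the direct sum over $a\in\CC$ of the monodromic vanishing cycle functors of $f-a$. The standing assumption in \cite{DM} is that only $a=0$ contributes; we do not need it. We quote the following.
\begin{itemize}
\item[(V1)] The functor $\phi_f$ is exact, and commutes with smooth pullback and Verdier duality. There are natural exchange maps $\phi_fh_*\rightarrow h_*\phi_{fh}$, compatible with composition and invertible for proper $h$ \cite{Sa,SaD}.
\item[(V2)] There is a natural Thom--Sebastiani isomorphism $\phi_fF\boxtimes\phi_gG\cong\phi_{f\boxplus g}(F\boxtimes G)$. On underlying complexes, the summand $a=0$ of $\phi_f$ is $(R\Gamma_{\{\Re f\leq0\}}-)|_{f=0}$, and the isomorphism is induced by the inclusion $\{\Re f\leq0\}\times\{\Re g\leq0\}\subset\{\Re(f\boxplus g)\leq0\}$, and likewise for other values. See \cite{Ma,SaTS} and Sch\"urmann's appendix to \cite{BBDJS}.
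\end{itemize}
The inclusion in (V2) is associative, symmetric in the two factors, and compatible with preimages. By faithfulness, the Thom--Sebastiani isomorphism is therefore associative, symmetric and compatible with exchange maps.

\subsection{Quotient stacks}\label{sec:models}
We use the usual finite-dimensional approximations \cite{BL,To}. A \emph{model of level $\ell$} for a quotient stack $\mathfrak{Y}$ is a variety $Y$, open in a vector bundle $b\colon\mathfrak{V}\rightarrow\mathfrak{Y}$, whose complement $i\colon\mathfrak{C}\hookrightarrow\mathfrak{V}$ has codimension at least $\ell$ in each fibre. If $F$ is a constructible complex on $\mathfrak{Y}$ in nonnegative degrees, then $i^!b^*F=(bi)^!F[-2\operatorname{rk}\mathfrak{V}]$ lies in degrees $\geq2\ell$. So in any bounded range of degrees, direct images of $F$ can be computed on a model of high level.

This is how Hodge structures are defined on the direct images of $\QQ$ and $\phi\,\QQ$. Two models are compared through their fibre product. Pullback and Gysin maps are morphisms of Hodge modules, since they too are computed on models. Whether such a morphism is zero or invertible can be checked on constructible complexes.

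\section{Moduli spaces of quiver representations}\label{sec:moduli}

\subsection{Basic notions}
The Euler form is $\chi(d,e)=\sum_{v\in Q_0}d_ve_v-\sum_{a\colon v\rightarrow w}d_ve_w$. The stability condition is an additive map $\zeta$ sending nonzero dimension vectors to complex numbers of argument in $(0,\pi]$, and the slope is $-\Re\zeta/\Im\zeta$. Semistable representations with dimension vector in $\Lambda$ form an abelian category of finite length, whose simple objects are the stable ones.

For fixed $d$, stability depends only on the signs of the linear form $e\mapsto\Im\big(\zeta(e)\overline{\zeta(d)}\big)$ on the finitely many vectors $0\leq e\leq d$. An integral linear form with the same signs exists, so King's construction \cite{Ki} applies. Thus $\Mst_d=X_d/G_d$, where $G_d=\prod_v\mathrm{GL}_{d_v}$ and $X_d$ is open in the vector space of representations. The good quotient $\Msp_d$ is irreducible or empty, and its points are the direct sums of stable representations. The stable locus $\Msp_d^{\st}$ is open. If nonempty, it is smooth of dimension $1-\chi(d,d)$, and $p$ is a $\CC^*$-gerbe over it.

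For a sequence $\ud=(d_1,\ldots,d_n)$ in $\Lambda\setminus\{0\}$ with sum $d$, let $\Mst_{\ud}$ be the stack of semistable representations with a filtration $0=F_0\subset\cdots\subset F_n$ whose successive quotients have dimensions $d_1,\ldots,d_n$. There are maps
\[
\textstyle\prod_i\Mst_{d_i}\xleftarrow{\ r\ }\Mst_{\ud}\xrightarrow{\ s\ }\Mst_d,
\]
compatible with the direct sum map $\oplus\colon\prod_i\Msp_{d_i}\rightarrow\Msp_d$. The fibres of $r$ are quotients of vector spaces by unipotent groups, and $r_*\QQ=\QQ$.

Let $\Fl$ be the variety of $Q_0$-graded flags of type $\ud$. Then $\Mst_{\ud}=Y_{\ud}/G_d$, where $Y_{\ud}\subset X_d\times\Fl$ is the zero locus of a transverse section of the bundle $\mathcal{E}$ of all representations modulo those preserving the flag. This bundle and the tangent bundle of $\Fl$ have filtrations with
\begin{equation}\label{eq:bundles}
\gr\mathcal{E}=\bigoplus_{i<j}\bigoplus_{a\colon v\rightarrow w}\Hom(\gr_iF_v,\gr_jF_w),\qquad
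\gr T\Fl=\bigoplus_{i<j}\bigoplus_{v}\Hom(\gr_iF_v,\gr_jF_v).
\end{equation}
So $\Mst_{\ud}$ is smooth, and $s$ is projective of relative dimension $c(\ud)=\sum_{i<j}\chi(d_i,d_j)$.

\subsection{Framed moduli spaces}
Consider pairs consisting of $\rho\in X_d$ and a framing in $\bigoplus_v\Hom(\CC^N,\CC^{d_v})$ whose image lies in no proper subrepresentation with dimension vector in $\Lambda$. By \cite[\S3]{ER}, $G_d$ acts freely on these pairs, the quotient $\Msp_{N,d}$ is a smooth variety, and the map $\pi\colon\Msp_{N,d}\rightarrow\Msp_d$ is projective. Every surjective framing is allowed, so $\Msp_{N,d}$ is a model for $\Mst_d$ whose level tends to infinity with $N$. Write
\[
K_d=p_*\QQ_{\Mst_d},\qquad\cA_d=\Ho(K_d).
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each $\Ho^k(K_d)$ is pure and semisimple, and $K_d\cong\cA_d$.
\item The maps $\oplus$ are finite.
\item Let $x\in\Msp_d$ be the class of $\rho=S_1\oplus\cdots\oplus S_n$, with the $S_i$ stable, and let $T=(\CC^*)^n$ rescale the summands. Then the restriction map $\HO(K_{d,x})\rightarrow\HO(\mathrm{B}T)=\QQ[t_1,\ldots,t_n]$ is injective. It is bijective if $n=1$.
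\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $N\gg k$ we have $\tau_{\leq k}K_d=\tau_{\leq k}\pi_*\QQ$. By (H2) there is a map $\Ho^k(K_d)[-k]\rightarrow K_d$ inducing the identity on $\Ho^k$. Take the sum of these maps over $k$.

(2) The fibres are finite by the Jordan--H\"older theorem. The variety $\Mst_{\ud}\times_{\Mst_d}\Msp_{N,d}$ is proper over $\Msp_d$ and surjects onto $\prod_i\Msp_{d_i}$ for large $N$, so $\oplus$ is proper. (This is also \cite[Lem.~2.1]{MR}.)

(3) Proper base change for $\pi$, with $N$ large, gives $\HO(K_{d,x})=\HO(p^{-1}(x))$. By Luna's slice theorem \cite{Lu}, $p^{-1}(x)$ is the quotient by $\Aut(\rho)$ of the null cone in a linear representation of $\Aut(\rho)$. A cone is equivariantly contractible, so $\HO(K_{d,x})=\HO(\mathrm{B}\Aut(\rho))$. Finally, $\Aut(\rho)$ is a product of general linear groups with maximal torus $T$.
\end{proof}

\subsection{Monoidal products and Hall multiplication}
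The symmetric monoidal product $F\bx G=\oplus_*(F\boxtimes G)$ on $\Msp$ is exact, by Lemma \ref{lem:basic}(2). The K\"unneth isomorphism, pullback along $r$ and the Gysin map of $s$ give
\begin{equation}\label{eq:product}
m\colon\LL^{-c(\ud)}\otimes K_{d_1}\bx\cdots\bx K_{d_n}\cong\LL^{-c(\ud)}\otimes p_*s_*\QQ_{\Mst_{\ud}}\rightarrow K_d.
\end{equation}
For $n=2$ this is the Hall product. It is associative, and \eqref{eq:product} is its iterate \cite[\S2]{KS}. We also write $m$ for the induced morphisms of graded mixed Hodge modules, with $\cA$ in place of $K$.

\section{The Hall algebra without potential}\label{sec:core}

\subsection{Generators}\label{sec:gen}
For $d\neq0$ let $\cV_d\subset\cA_d$ be the sum of the simple summands whose support meets $\Msp_d^{\st}$. It is zero if $\Msp_d^{\st}$ is empty. Otherwise, let $u\in\HO^2(\Mst_d)$ be the sum of the first Chern classes of the tautological bundles, divided by $\sum_vd_v$. On the fibre $\BC$ over a stable point, $u$ restricts to the standard generator. So its powers identify the restriction of $K_d$ to $\Msp^{\st}_d$ with $\bigoplus_{k\geq0}\LL^k\otimes\QQ$. By semisimplicity,
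\begin{equation}\label{eq:V}
\cV_d=\QQ[u]\otimes I_d=\HO(\BC)\otimes I_d,
\end{equation}
where $I_d$ is the intersection complex of $\Msp_d$, normalised to restrict to $\QQ$ on $\Msp_d^{\st}$.

Using Lemma \ref{lem:basic}(1), choose a morphism $I_d\rightarrow K_d$ inducing the inclusion of $I_d$ in $\cA_d$. Multiplying by powers of $u$, we lift the inclusion $\cV_d\subset\cA_d$ to a morphism of complexes $\cV_d\rightarrow K_d$. Over the stable locus it is the identification above. Set
\[
\cT_d=\bigoplus_{n\geq1}\ \bigoplus_{d_1+\cdots+d_n=d}\LL^{-c(\ud)}\otimes\cV_{d_1}\bx\cdots\bx\cV_{d_n}.
\]
Multiplication gives $m\colon\cT_d\rightarrow\cA_d$, together with a lift $\cT_d\rightarrow K_d$.

\begin{proposition}\label{prop:gen}
The morphism $m\colon\cT_d\rightarrow\cA_d$ is surjective.
\end{proposition}
\begin{proof}
Let $B=\Msp_d\setminus\Msp_d^{\st}$. A semistable representation fails to be stable exactly when it has a proper nonzero subrepresentation of the same slope. So $p^{-1}(B)$ is the image of
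\[
s\colon\coprod_{d'+d''=d,\ d',d''\neq0}\Mst_{(d',d'')}\rightarrow\Mst_d.
\]
Pull this map back to $\Msp_{N,d}$ and apply Lemma \ref{lem:weight}. In any given degree, for $N$ large, the Gysin map in that lemma is the sum of the products $\LL^{-\chi(d',d'')}\otimes\cA_{d'}\bx\cA_{d''}\rightarrow\cA_d$. Hence the image of these products contains every summand of $\cA_d$ supported in $B$. The remaining summands make up $\cV_d$. The result follows by induction on $\sum_vd_v$.
\end{proof}

\subsection{Relations}
We now use the symmetry of $\chi$ on $\Lambda$. It makes $c(\ud)$ independent of the order of the $d_i$. Let $\mathfrak{S}_n$ permute the factors in the terms of length $n$ in $\cT_d$, with an additional sign $(-1)^{\chi(d',d'')}$ whenever factors of degrees $d'$ and $d''$ are exchanged. Let $\mathsf{e}$ be the idempotent on $\cT_d$ that averages over these actions.

\begin{proposition}\label{prop:rel}
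The kernel of $m\colon\cT_d\rightarrow\cA_d$ equals the kernel of $\mathsf{e}$.
\end{proposition}
\begin{proof}
By (H1) we may work with constructible complexes.

\emph{Step 1: reduction to a stalk.} Write $\cT_d=\bigoplus_\lambda\cT_\lambda$. Here $\lambda=\{d_1,\ldots,d_n\}$ runs over the multisets with sum $d$ for which every $\Msp_{d_i}^{\st}$ is nonempty, and $\cT_\lambda$ is the sum of the terms indexed by the orderings of $\lambda$. By \eqref{eq:V} and (H2), $\cT_\lambda$ is a sum of shifted simple perverse sheaves, all with support $Z_\lambda=\oplus(\prod_i\Msp_{d_i})$. A general point of $Z_\lambda$ is a sum of stable representations of dimensions $d_1,\ldots,d_n$, so $Z_\lambda$ determines $\lambda$. We may therefore treat each $\cT_\lambda$ separately.

In each degree, a subobject of $\cT_\lambda$ is determined by its stalk at a general point of $Z_\lambda$. So let $x$ be the class of $\rho=S_1\oplus\cdots\oplus S_n$, with $S_i$ stable of dimension $d_i$; some $S_i$ may be isomorphic. By Lemma \ref{lem:stalk} and Lemma \ref{lem:basic}(3), it suffices to prove that $\mathsf{e}_x$ has the same kernel as the composition
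\[
\overline{m}\colon\HO(\cT_{\lambda,x})\rightarrow\HO(K_{d,x})\hookrightarrow\QQ[t_1,\ldots,t_n].
\]

The only ways of writing $x$ as an ordered sum of $n$ nonzero points of $\Msp$ are the reorderings $y_\sigma=([S_{\sigma1}],\ldots,[S_{\sigma n}])$, for $\sigma\in\mathfrak{S}_n$. Thus an element of $\HO(\cT_{\lambda,x})$ is a family $g=(g_y)$ of polynomials in $u_1,\ldots,u_n$, indexed by the set of tuples $y_\sigma$. These classes have even degree, so there are no Koszul signs, and
\begin{equation}\label{eq:e}
(\mathsf{e}g)_{y_1}(t_1,\ldots,t_n)=\frac{1}{n!}\sum_{\sigma\in\mathfrak{S}_n}\epsilon(\sigma)\,g_{y_\sigma}(t_{\sigma1},\ldots,t_{\sigma n}).
\end{equation}
Here $y_1$ corresponds to the identity permutation, and $\epsilon(\sigma)$ is the product of $(-1)^{\chi(d_{\sigma i},d_{\sigma j})}$ over all $i<j$ with $\sigma i>\sigma j$.

\emph{Step 2: localisation.} We claim that
\begin{equation}\label{eq:shuffle}
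\overline{m}(g)=\sum_{\sigma\in\mathfrak{S}_n}g_{y_\sigma}(t_{\sigma1},\ldots,t_{\sigma n})\prod_{i<j}(t_{\sigma j}-t_{\sigma i})^{-\chi(d_{\sigma i},d_{\sigma j})}.
\end{equation}
For each ordering $\ud$ of $\lambda$, pulling $g$ back along $r$ gives an equivariant class $\gamma$ on the part of $Y_{\ud}$ lying over an analytic neighbourhood of $x$. Let $\iota$ be the inclusion of $Y_{\ud}$ in $X_d\times\Fl$. Then $\overline{m}(g)$ is the sum, over the orderings, of the $T$-equivariant integrals
\[
\int_{\Fl}(\iota_*\gamma)|_{\{\rho\}\times\Fl}.
\]
We evaluate these by the localisation formula \cite{AB}.

The integrand is supported on the flags of subrepresentations of $\rho$. If such a flag $F$ is fixed by $T$, then $F_j=\bigoplus_i(F_j\cap S_i)$. Since $F_j$ is semistable of slope $\mu$, each nonzero summand has slope $\mu$, and so equals $S_i$ by stability. There are $n$ nonzero steps, so $F_j=S_{\sigma1}\oplus\cdots\oplus S_{\sigma j}$ for a unique $\sigma$. Each $\sigma$ occurs for exactly one ordering $\ud$.

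At this flag, the $(i,j)$ terms of \eqref{eq:bundles} have weight $t_{\sigma j}-t_{\sigma i}\neq0$. So the flag is an isolated point of $\Fl^T$, and the other components of $\Fl^T$ miss the support of the integrand. The class $\gamma$ restricts at this flag to $g_{y_\sigma}(t_{\sigma1},\ldots,t_{\sigma n})$, and $\iota_*\gamma$ restricts to the product of this with the Euler class of $\mathcal{E}$. Dividing by the Euler class of $T\Fl$ gives the term of \eqref{eq:shuffle} indexed by $\sigma$.

\emph{Step 3: conclusion.} Put $\Delta=\prod_{i<j}(t_j-t_i)^{-\chi(d_i,d_j)}$. As $\chi$ is symmetric, the product in \eqref{eq:shuffle} equals $\epsilon(\sigma)\Delta$. Comparing with \eqref{eq:e},
\[
\overline{m}(g)=n!\,\Delta\cdot(\mathsf{e}g)_{y_1}.
\]
The rational function $\Delta$ is nonzero. The family $\mathsf{e}g$ is invariant and $\mathfrak{S}_n$ acts transitively on its index set, so it vanishes if and only if its component at $y_1$ does. Therefore $\overline{m}(g)=0$ if and only if $\mathsf{e}g=0$.
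\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec:end}

\subsection{Twists and signs}\label{sec:signs}
By definition, $\Ho(\cA_0)=\bigoplus_d\LL^{\chi(d,d)/2}\otimes\cA_d$ is the relative Hall algebra for $W=0$. Its product collects the half Tate twists on the left and then applies $m$. Since $\dim\Msp_d=1-\chi(d,d)$ when stable points exist, \eqref{eq:V} gives in that case
\[
\LL^{\chi(d,d)/2}\otimes\cV_d=\HO(\BC)_{\vir}\otimes\IC_{\Msp_d}.
\]
Let $\mathcal{G}$ be the sum of these objects. As $\chi(d,d)/2-c(\ud)=\sum_i\chi(d_i,d_i)/2$, the degree $d$ part of the tensor algebra of $\mathcal{G}$ is $\LL^{\chi(d,d)/2}\otimes\cT_d$.

Exchanging $\LL^{\chi(d,d)/2}$ and $\LL^{\chi(e,e)/2}$ produces the sign $(-1)^{\chi(d,d)\chi(e,e)}$. So under this identification the $\tau$-symmetry is the action used to define $\mathsf{e}$. Propositions \ref{prop:gen} and \ref{prop:rel} now say that the tensor algebra of $\mathcal{G}$ surjects onto $\Ho(\cA_0)$, with kernel that of $\tau$-symmetrisation. In other words, $\Ho(\cA_0)$ is the free $\tau$-commutative algebra on $\mathcal{G}$, and multiplication restricts to an isomorphism
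\begin{equation}\label{eq:zero}
{}^{\tau}\!\Sym_{\bx}(\mathcal{G})\xrightarrow{\ \cong\ }\Ho(\cA_0).
\end{equation}

\subsection{The relative theorem}
The function $\Tr(W)$ descends to $\Msp$ and is additive under direct sums. By (V1), (V2) and finiteness of $\oplus$, the functor $\phi$ is exact and symmetric monoidal for $\bx$. We extend it to half Tate twists by linearity, so that $\phi\,\mathcal{G}=\HO(\BC)_{\vir}\otimes\sBPS$.

The exchange map $\phi\,p_*\QQ\rightarrow p_*\phi\,\QQ$ is an isomorphism, because in each degree it is the exchange map of a projective morphism $\pi$. By exactness it induces
\begin{equation}\label{eq:exchange}
\phi\,\Ho(\cA_0)\cong\Ho(\cA_W).
\end{equation}
The product on $\Ho(\cA_W)$ is defined (\cite[\S7]{KS}, \cite[\S5]{DM}) by the Thom--Sebastiani isomorphism, followed by the pullback and Gysin maps
\[
\phi\,\QQ\rightarrow\phi\,r_*\QQ\rightarrow r_*\phi\,\QQ,\qquad s_*\phi\,\QQ\cong\phi\,s_*\QQ\rightarrow\LL^{c(\ud)}\otimes\phi\,\QQ.
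\]
These are obtained by applying $\phi$ to the maps in \eqref{eq:product} and composing with exchange maps. Exchange maps are natural, and are compatible with composition and with the Thom--Sebastiani isomorphism. Hence \eqref{eq:exchange} is an isomorphism of algebras. By naturality it also commutes with $u$.

Applying $\phi$ to the conclusion of Section \ref{sec:signs} proves the relative statements of Theorem \ref{thmB} for the $\tau$-symmetry. Since $\bx$ is exact, the $n$th symmetric power of $\phi\,\mathcal{G}$ lies in perverse degrees $\geq n$. So for $d\neq0$,
\begin{equation}\label{eq:lowest}
\tau_{\leq1}\left(\LL^{\chi(d,d)/2}\otimes p_*\phi\,\QQ_{\Mst_d}\right)=\LL^{1/2}\otimes\sBPS_d.
\end{equation}

\subsection{The absolute theorem}
A semistable representation lies in $\cS$ if and only if its stable factors do. Therefore
\[
\Mst^{\cS}=p^{-1}(\Msp^{\cS}),\qquad\oplus^{-1}(\Msp^{\cS})=\Msp^{\cS}\times\Msp^{\cS}.
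\]
The first equality shows that the inclusion $\omega\colon\Msp^{\cS}\rightarrow\Msp$ is locally closed, as a good quotient sends invariant closed sets to closed sets. By the second equality, base change and the K\"unneth formula, the $\Lambda$-graded functor
\[
\Gamma(F)=\HO(\Msp^{\cS},\omega^!F)
\]
is symmetric monoidal. It is additive, so it commutes with symmetric powers. Verdier duality and base change give
\[
\BPS^{\cS}=\Gamma(\sBPS),\qquad\HO(\cA_W^{\cS})=\bigoplus_d\Gamma\left(\LL^{\chi(d,d)/2}\otimes p_*\phi\,\QQ_{\Mst_d}\right).
\]
On each $\Msp_d$ the functor $\Gamma$ has bounded amplitude, so each degree of the last expression can be computed on a framed model.

On such a model, (H2) and (V1) give $\pi_*\phi\,\QQ\cong\phi\,\pi_*\QQ\cong\Ho(\pi_*\phi\,\QQ)$. Hence applying $\Gamma$ to the perverse truncations $\tau_{\leq k}$ yields subobjects $\Pf_k\subset\HO(\cA_W^{\cS})$. They form the \emph{perverse filtration}, which is finite in each dimension vector and cohomological degree, and
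\[
\Gr_{\Pf}\HO(\cA_W^{\cS})=\Gamma(\Ho(\cA_W)).
\]
The absolute product and multiplication by $u$ are induced by morphisms of complexes on $\Msp$. So the product respects the filtration, $u$ sends $\Pf_k$ to $\Pf_{k+2}$, and the associated graded maps are obtained by applying $\Gamma$ to the relative ones. In particular $\Gr_{\Pf}\HO(\cA_W^{\cS})$ is free $\tau$-commutative on $\HO(\BC)_{\vir}\otimes\BPS^{\cS}$.

By \eqref{eq:lowest}, $\Pf_1=\LL^{1/2}\otimes\BPS^{\cS}$ in nonzero dimension vectors. Acting by powers of $u$ and then multiplying, we obtain a canonical morphism
\[
{}^{\tau}\!\Sym\left(\HO(\BC)_{\vir}\otimes\BPS^{\cS}\right)\rightarrow\HO(\cA_W^{\cS}).
\]
It is filtered if $u^k\,\LL^{1/2}\otimes\BPS^{\cS}$ is placed in filtration degree $2k+1$. Its associated graded is $\Gamma$ of the relative PBW isomorphism, so it is an isomorphism.

\subsection{The usual symmetry}
Let $L$ be the group generated by $\Lambda$. The form $\tau$ is bilinear and alternating on $L/2L$. So a form $\psi$ as in Theorem \ref{thmB} exists: take the upper triangular part of $\tau$ in any basis.

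Given any such $\psi$, rescale each tensor product of factors of degrees $d_1,\ldots,d_n$ by $(-1)^{\sum_{i<j}\psi(d_i,d_j)}$. Exchanging adjacent factors changes this sign by $(-1)^{\tau(d_i,d_{i+1})}$. So the rescaling intertwines the $\tau$-symmetry with the usual one. It also converts the iterated Hall product into the $\psi$-twisted product. This proves the last statement of Theorem \ref{thmB}. Forgetting the products gives Theorem \ref{thmA}. \qed

\begin{remark}
The existence of the BPS Lie algebra follows as in \cite{DM}. For the $\psi$-twisted product, the supercommutator of two elements of $\Pf_1$ lies in $\Pf_2$ and vanishes in $\Pf_2/\Pf_1$. So $\LL^{1/2}\otimes\BPS^{\cS}$ is closed under the bracket. The theorem of Meinhardt and Reineke is the class of \eqref{eq:zero} in the Grothendieck group. Efimov's theorem follows from Theorem \ref{thmB} for a symmetric quiver with $W=0$ and trivial stability, because the $\psi$-twisted absolute algebra is then supercommutative \cite[\S2.6]{KS}.
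\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M.~Atiyah and R.~Bott. The moment map and equivariant cohomology. \emph{Topology} 23 (1984), 1--28.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne. Faisceaux pervers. \emph{Ast\'erisque} 100 (1982).

\bibitem{BL} J.~Bernstein and V.~Lunts. \emph{Equivariant sheaves and functors}. Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{BBDJS} C.~Brav, V.~Bussi, D.~Dupont, D.~Joyce and B.~Szendr\H{o}i. Symmetries and stabilization for sheaves of vanishing cycles. With an appendix by J.~Sch\"urmann. \emph{J. Singul.} 11 (2015), 85--151.

\bibitem{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo and T.~P\u{a}durariu. Cohomology of symmetric stacks. arXiv:2502.04253.

\bibitem{dCM} M.~de Cataldo and L.~Migliorini. The Hodge theory of algebraic maps. \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 693--750.

\bibitem{DM} B.~Davison and S.~Meinhardt. Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras. \emph{Invent. Math.} 221 (2020), 777--871.

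\bibitem{De} P.~Deligne. Th\'eorie de Hodge, III. \emph{Publ. Math. IH\'ES} 44 (1974), 5--77.

\bibitem{Ef} A.~Efimov. Cohomological Hall algebra of a symmetric quiver. \emph{Compos. Math.} 148 (2012), 1133--1146.

\bibitem{ER} J.~Engel and M.~Reineke. Smooth models of quiver moduli. \emph{Math. Z.} 262 (2009), 817--848.

\bibitem{FR} H.~Franzen and M.~Reineke. Semistable Chow--Hall algebras of quivers and quantized Donaldson--Thomas invariants. \emph{Algebra Number Theory} 12 (2018), 1001--1025.

\bibitem{He} L.~Hennecart. Cohomological integrality for weakly symmetric representations of reductive groups. arXiv:2406.09218.

\bibitem{HK} L.~Hennecart and T.~Kinjo. The BPS decomposition theorem. arXiv:2509.21298.

\bibitem{Ki} A.~King. Moduli of representations of finite-dimensional algebras. \emph{Quart. J. Math. Oxford} 45 (1994), 515--530.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman. Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants. \emph{Commun. Number Theory Phys.} 5 (2011), 231--352.

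\bibitem{Lu} D.~Luna. Slices \'etales. \emph{M\'em. Soc. Math. France} 33 (1973), 81--105.

\bibitem{Ma} D.~Massey. The Sebastiani--Thom isomorphism in the derived category. \emph{Compos. Math.} 125 (2001), 353--362.

\bibitem{MSS} L.~Maxim, M.~Saito and J.~Sch\"urmann. Symmetric products of mixed Hodge modules. \emph{J. Math. Pures Appl.} 96 (2011), 462--483.

\bibitem{MR} S.~Meinhardt and M.~Reineke. Donaldson--Thomas invariants versus intersection cohomology of quiver moduli. \emph{J. Reine Angew. Math.} 754 (2019), 143--178.

\bibitem{SaD} M.~Saito. Duality for vanishing cycle functors. \emph{Publ. Res. Inst. Math. Sci.} 25 (1989), 889--921.

\bibitem{Sa} M.~Saito. Mixed Hodge modules. \emph{Publ. Res. Inst. Math. Sci.} 26 (1990), 221--333.

\bibitem{SaTS} M.~Saito. Thom--Sebastiani theorem for Hodge modules. Preprint, 2010.

\bibitem{To} B.~Totaro. The Chow ring of a classifying space. \emph{Proc. Sympos. Pure Math.} 67 (1999), 249--281.

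\end{thebibliography}

\end{document}
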